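\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{On lines on quintic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth complex quintic surface in $\mathbb P^3$ contains at
most $115$ lines. Thus Segre's bound $d(7d-12)$ holds for $d=5$ with no
further hypotheses. The best bound known previously was $127$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\mathbb P^3$ be a smooth surface of degree $d\ge3$ over
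$\mathbb C$ and let $N(X)$ be the number of lines on it. A line
$\ell\subset X$ is \textit{of the second kind} if through a general point of
$\ell$ there passes another line of $\mathbb P^3$ meeting $X$ at this point
with multiplicity at least $4$. Otherwise it is \textit{of the first kind}.
Segre \cite{Se} showed that a line of the first kind meets at most $8d-14$
other lines of $X$. Consequently, if some plane section of $X$ consists of $d$
lines of the first kind, then
\begin{equation}
\label{segre}
N(X)\le d(7d-12)
\end{equation}
(see \cite{BS}). We call \eqref{segre} \textit{Segre's bound}.

This bound holds for all smooth cubics and quartics (\cite{Se}, \cite{RS1}).
For $d\ge5$ only weaker estimates have been available without additional
hypotheses: $N(X)\le(d-2)(11d-6)$ by Segre \cite{Se},
$N(X)\le11d^2-30d+18$ by Bauer and Rams \cite{BR}, and $N(X)\le127$ for
quintics by Rams and Sch\"utt \cite{RS2}. Our main result settles the first
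open case.

\begin{theorem}
\label{main}
Let $X\subset\mathbb P^3$ be a smooth complex quintic surface. Then
$N(X)\le115$.
\end{theorem}

Segre's bound is known to be attained in several degrees.

\begin{example}[see \cite{BS}]
Let $\varphi$ be a binary form of degree $d$ with distinct roots and let
$\Gamma\subset\operatorname{PGL}_2(\mathbb C)$ be the stabilizer of its set of
roots. The surface $\varphi(x_0,x_1)=\varphi(x_2,x_3)$ contains
$d^2+d|\Gamma|$ lines. The vertices of the tetrahedron, the octahedron and the
icosahedron give equality in \eqref{segre} for $d=4,6,12$. Equality also
holds for a certain octic. For $d=5$ this construction gives at most $75$
lines.
\end{example}

A smooth quintic with $85$ lines was found recently by Yu and Zhu \cite{YZ}.
We do not claim that the bound $115$ is attained, and we do not prove
\eqref{segre} for $d\ge6$.

As in \cite{RS2} and \cite{BR}, we compare the lines with the remaining
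components of the flecnodal curve of Salmon and Clebsch. We do this on the
threefold of tangent directions, where the lines become disjoint and each of
them meets the rest of the flecnodal curve in a scheme of length $8$. On most
components the number of such points is controlled by one covariant
(Lemma~\ref{lG}). It vanishes identically on families of five-fold tangents
and over asymptotic curves. In the latter case we use the index formula of
Camacho and Sad \cite{CS} instead.

In \S\,\ref{s2} we introduce the flecnodal curve and derive the basic
inequality. Its components are studied in \S\,\ref{s3} and \S\,\ref{s4}, and
the proof of Theorem~\ref{main} is completed in \S\,\ref{s5}. Two local
statements needed along the way are proved in \S\,\ref{s6}.

\section{Preliminaries}
\label{s2}

From now on $X$ is a smooth quintic and $N=N(X)$. The Gauss map of $X$ is
finite, so all plane sections of $X$ are reduced. For $o\in X$ let
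$\mu(o)\le5$ be the multiplicity at $o$ of the tangent plane section. At most
$\mu(o)$ lines of $X$ pass through $o$. The point $o$ is \textit{flat} if
$\mu(o)\ge3$. There are finitely many flat points, because the differential of
the Gauss map vanishes at each of them.

Let $\pi\colon P\to X$ be the $\mathbb P^1$-bundle of pairs $(o,l)$, where $l$
is a line tangent to $X$ at $o$. Denote by $H$ the class of a plane section
and its pull-back, and by $\xi$ the class dual to the tautological subbundle
of $\pi^*T_X$. Since $K_X=H$ and $c_2(X)=55$, we have
\begin{equation}
\label{numbers}
H^3=0,\qquad H^2\xi=5,\qquad H\xi^2=5,\qquad \xi^3=-50 .
\end{equation}

Affine coordinates $x,y,z$ are \textit{adapted} to $(o,l)$ if $o$ is the
origin, $l$ is the $x$-axis and $z=0$ is the tangent plane. Then $X$ is
locally a graph $z=f(x,y)$, and $x,y,p$ are local coordinates on $P$, where
$p$ is the slope of the direction $D=\partial_x+p\,\partial_y$. Put
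\[
\theta=dy-p\,dx,\qquad F_j=D^jf,\qquad g_j=D^jf_y,\qquad h_j=D^jf_{yy}.
\]
Then
\begin{equation}
\label{diff}
\begin{aligned}
dF_j&=F_{j+1}\,dx+g_j\theta+jg_{j-1}\,dp,\\
dg_j&=g_{j+1}\,dx+h_j\theta+jh_{j-1}\,dp .
\end{aligned}
\end{equation}
A tangent line has contact of order at least $j$ with $X$ if and only if
$F_2=\dots=F_{j-1}=0$. On the subscheme given by these equations, $F_j$ is the
local expression of a section of $5H+j\xi$.

\begin{theorem}[Monge--Salmon--Cayley, see \cite{Ko}]
If an irreducible surface in $\mathbb P^3$ has a line with contact of order at
least $4$ at its general point, then it is covered by lines.
\end{theorem}

Every component of the divisor $F_2=0$ dominates $X$. Therefore the
\textit{flecnodal curve} $\Phi=\{F_2=F_3=0\}\subset P$ is a local complete
intersection of pure dimension one and of class $(5H+2\xi)(5H+3\xi)$.
By \eqref{numbers},
\begin{equation}
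\label{degrees}
H\cdot\Phi=155,\qquad \xi\cdot\Phi=-50 .
\end{equation}

A line $\ell\subset X$ lifts to the component
$\tilde\ell=\{(o,\ell)\mid o\in\ell\}$ of $\Phi$, with $H\cdot\tilde\ell=1$
and $\xi\cdot\tilde\ell=-2$. These lifts are disjoint. Let $L$ be their union.
As a set, $L$ is given by $F_2=\dots=F_5=0$.

\begin{defin}
An irreducible component $C\not\subset L$ of $\Phi$ is called
\textit{residual}. We denote by $m_C$ its multiplicity in $\Phi$, and by
$\kappa(C)\in\{4,5\}$ the least $j\ge2$ such that $F_j|_C\ne0$. For a branch
$\beta$ of $C$ put $m_\beta=m_C$, and let $\iota(\beta)$ be the order along
$\beta$ of the ideal of $L$. Finally, put
\[
\nu(C)=\sum_\beta\iota(\beta),\qquad
\varepsilon(C)=\nu(C)-(14H+2\xi)\cdot C,
\]
where $\beta$ runs over all branches of $C$.
\end{defin}

Orders of functions and of $1$-forms along a branch are always computed on its
normalization.

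In coordinates adapted to a point of $\tilde\ell$, the ideal of $L$ is $(y,p)$
and
\begin{equation}
\label{online}
\begin{gathered}
f=yg(x)+y^2k(x)+O(y^3),\\
F_j\equiv g^{(j)}y+jg^{(j-1)}p \pmod{(y,p)^2}.
\end{gathered}
\end{equation}
In particular, $\ord_\beta F_j\ge\iota(\beta)$. Write the equation of $X$ as
$Ay+Bz=0$. Since $X$ is smooth, $A$ and $B$ restrict to coprime quartic forms
on $\ell$, and $g=-A/B$. Hence $1\le\ord g\le4$. Put
\[
S(x)=3(g'')^2-2g'g''' .
\]

\begin{lemma}
\label{lS}
The following assertions hold:

{\rm(i)} the orders of $S$ at the points of $\tilde\ell$ add up to $8$, and
$\ord S\le2$ if $\ord g=1$;

{\rm(ii)} $\tilde\ell$ has multiplicity $1$ in $\Phi$, and $\ord S$ is the
local length of $\tilde\ell\cap R$, where $R$ is the union of the other
primary components of $\Phi$;

{\rm(iii)} $\ord S\le\sum m_\beta\iota(\beta)$, the sum being taken over the
residual branches at the given point, and
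$\ord_\beta S(x)\ge\iota(\beta)$ for each of these branches.
\end{lemma}

\begin{proof}
The function $S$ is the Wronskian of $1,x,g,xg$. Up to a unit, it is the
Wronskian of the four independent binary quintics $B,xB,A,xA$. The latter has
$4(5-3)=8$ zeros. If $\ord g=1$, then the vanishing sequence of this linear
series is $(0,1,2,j)$ with $j\le5$. This proves (i).

Write $(F_2,F_3)=(y,p)M$ with a $2\times2$ matrix $M$. By \eqref{online},
$\det M\equiv S$ modulo $(y,p)$. So $\Phi$ is generically reduced along
$\tilde\ell$. By the standard formula for the link of a complete intersection
\cite{Wi},
\[
I_R=(F_2,F_3):(y,p)=(F_2,F_3,\det M).
\]
This gives (ii) and the second part of (iii). For every residual branch
$\beta$ the length of $\beta\cap\tilde\ell$ is at most $\iota(\beta)$. So we
can choose $\psi_\beta\in I_\beta$ of order at most $\iota(\beta)$ along
$\tilde\ell$. Then $\prod\psi_\beta^{m_\beta}\in I_R$, and the first part of
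(iii) follows.
\end{proof}

\begin{corollary}
\label{basic}
We have $18N\le2070+\sum_Cm_C\,\varepsilon(C)$, where $C$ runs over the
residual components.
\end{corollary}

\begin{proof}
Lemma~\ref{lS} gives $8N\le\sum m_C\nu(C)$, and \eqref{degrees} gives
$\sum m_C(14H+2\xi)\cdot C=2070-10N$.
\end{proof}

Since $2070=18\cdot115$, our aim is to show that the sum in
Corollary~\ref{basic} is not positive.

\section{Horizontal components}
\label{s3}

A residual component $C$ is \textit{horizontal} if $\pi(C)$ is a curve. Let
$\hat C$ be its normalization. The form $\theta$ on $\hat C$ is the projection
of the velocity of $\pi(C)$ to the quotient of $\pi^*T_X$ by the tautological
subbundle. So it is a section of $K_{\hat C}+\xi-H$. The second fundamental
form of $X$ pulls back to a section $\mathrm{II}$ of $2K_{\hat C}+5H$, and
locally
\[
\mathrm{II}=\theta\,(2g_1\,dx+h_0\theta).
\]
A curve on $X$ is \textit{asymptotic} if the second fundamental form vanishes
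on its tangent vectors. We call $C$ asymptotic if $\pi(C)$ is, that is, if
$\mathrm{II}=0$.

\begin{lemma}
\label{lmult}
Let $C$ be horizontal. Then $\theta\ne0$ on $C$. If $\kappa(C)=5$, then
$m_C\ge2$. If $g_1|_C\ne0$, then $m_C=\kappa(C)-3$.
\end{lemma}

\begin{proof}
Suppose that $\theta=0$ on $C$. Then $g_1\,dp=0$ by \eqref{diff}. If $dp=0$,
then $C$ is the lift of a line. If $g_1=0$, then $f_x$ and $f_y$ are constant
on $\pi(C)$, and the Gauss map contracts this curve. Both cases are
impossible.

If $\kappa(C)=5$, then along $C$ the differentials $dF_2$ and $dF_3$ are
combinations of $\theta$ and $dp$. They annihilate a vector on which
$\theta\ne0$, so they are proportional. Hence $m_C\ge2$.

If $g_1|_C\ne0$, then the surface $F_2=0$ is smooth at a general point of $C$.
The vector field $D-(F_3/2g_1)\partial_p$ is tangent to this surface and
transversal to $C$. It sends $F_j$ to $F_{j+1}$ modulo $F_3$. So $F_3$
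vanishes along $C$ to order $\kappa(C)-3$.
\end{proof}

\begin{lemma}
\label{lG}
Let $C$ be horizontal and not asymptotic, with $\kappa(C)=4$. Then
\[
G=h_0F_4+3g_2^2-2g_1g_3
\]
is the local expression of a non-zero section of $12H+2\xi$ on $\hat C$. For
every branch of $C$ the number $\delta(\beta):=\ord_\beta G-\iota(\beta)$ is
non-negative, and
\[
\varepsilon(C)=-2H\cdot C-\sum_\beta\delta(\beta).
\]
\end{lemma}

\begin{proof}
On $C$ we have $g_2\theta+2g_1\,dp=0$ and
$F_4\,dx+g_3\theta+3g_2\,dp=0$. Eliminating $dp$ we get
$G=F_4\cdot\mathrm{II}/\theta^2$. The right-hand side is a non-zero rational
section of
\[
(5H+4\xi)+(2K_{\hat C}+5H)-2(K_{\hat C}+\xi-H)=12H+2\xi,
\]
and the left-hand side is regular. At a point of $L$ we have $G\equiv S(x)$
modulo $(y,p)$, so $\delta(\beta)\ge0$ by Lemma~\ref{lS}(iii). The last
formula is obtained by counting the zeros of $G$.
\end{proof}

\begin{lemma}
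\label{l5}
Let $C$ be horizontal and not asymptotic, with $\kappa(C)=5$. Then
$\varepsilon(C)\le0$.
\end{lemma}

\begin{proof}
Counting the zeros of $F_5$ we get $\nu(C)\le(5H+5\xi)\cdot C$, that is,
$\varepsilon(C)\le(3\xi-9H)\cdot C$. By Proposition~\ref{pA} below,
$\ord\mathrm{II}\ge3\ord\theta$ on every branch. Hence
\[
2\deg K_{\hat C}+5H\cdot C\ge3\bigl(\deg K_{\hat C}+(\xi-H)\cdot C\bigr),
\]
and so $3\xi\cdot C\le8H\cdot C+2$. Lines are asymptotic, so $H\cdot C\ge2$
and the assertion follows.
\end{proof}

\section{Asymptotic curves}
\label{s4}

Let $c\subset X$ be an irreducible asymptotic curve, possibly a line. For a
branch of $c$ take coordinates adapted to its centre and its tangent line. In
this section a prime denotes $d/dx$ along the branch. Put
\[
p=y',\qquad w=(f_y)',\qquad h=f_{yy},\qquad
\omega=\ord w,\qquad \eta=\ord h .
\]
The condition that $c$ is asymptotic reads
\begin{equation}
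\label{asym}
f''=f_y\,y''.
\end{equation}
Since $(f_x)'=-pw$ and the Gauss map is finite, $w\ne0$. Along the curve
$(x,y,p)$ we have $F_2=0$ and $\theta=0$. So \eqref{diff} gives
\begin{equation}
\label{lift}
g_1=w,\qquad F_3=-2wp',\qquad g_2=w'-hp',\qquad h_1=h'.
\end{equation}
The second fundamental form has, besides $D$, the isotropic direction
$hD-2w\,\partial_y$. These directions form a curve $c^*\subset P$ that maps
birationally onto $c$. At the centre of the branch, the direction given by
$c^*$ is tangent to the branch if and only if $\eta<\omega$.

By Lemma~\ref{lmult}, every asymptotic residual component is of the form
$C=c^*$, and it has $m_C=\kappa(C)-3$.

\begin{lemma}
\label{lCS}
We have $\sum\omega=6\deg c$ and $\xi\cdot c^*=\sum\chi$, where the sums are
taken over all branches of $c$ and
\[
\chi=\frac32\,\omega-\min(\omega,\eta)-\frac12\Res\frac{h\,dp}{w}.
\]
\end{lemma}

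\begin{proof}
On the normalization of $c$, let $T\subset T_X$ be the line subbundle tangent
to $c$ and let $Q=T_X/T$. The form $\theta$ generates $Q^\vee$. Dividing the
second fundamental form by $\theta$ we obtain a homomorphism
$2w\,dx+h\theta\colon T_X\to Q^\vee(5H)$. Restricting it to $T$ we see that
$w$ is a section of $K_X+5H=6H$. The kernel of this homomorphism is the
tautological bundle of $c^*$. Therefore
\[
\xi\cdot c^*=6\deg c-\deg Q-\sum\min(\omega,\eta).
\]

Near a general point of $c$ the equation $F_2=0$ defines a foliation
$dy/dx=p(x,y)$ with leaf $c$. As in \cite{CS}, its linearization along $c$ is
a connection on $Q$, independent of the coordinates. By \eqref{diff} and
\eqref{lift}, the flat sections $\sigma\,\partial_y$ satisfy
\[
\frac{d\sigma}{\sigma}=p_y\,dx=-\frac{g_2}{2g_1}\,dx
=-\frac{dw-h\,dp}{2w}.
\]
So the connection is meromorphic. By the residue theorem, $\deg Q$ is the sum
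of the residues of these forms. This gives the formula.
\end{proof}

Now suppose that $c^*\subset\Phi$. Then the third derivative of $f$ in the
direction $hD-2w\,\partial_y$ vanishes:
\[
h^3F_3-6h^2wg_2+12hw^2h_1-8w^3f_{yyy}=0 .
\]
In view of \eqref{lift} this means that
\begin{equation}
\label{flec}
-2h^3p'+3h^2w'-6hh'w+4w^2f_{yyy}=0 .
\end{equation}

\begin{lemma}
\label{ltypes}
Let $C=c^*\subset\Phi$. Then every branch of $c$ is of one of the following
types.

{\rm(a)} $\eta\ge\omega$ and $\chi=\omega/2$.

{\rm(b)} $c$ is not a line, $\eta=0<\omega$ and $\chi=3\omega/4$.

{\rm(c)} $c$ is a line, $(\omega,\eta)=(2,1)$ and $\chi=2$.

{\rm(d)} $c$ is a line, $(\omega,\eta)=(3,2)$ and $\chi=5/2$.

{\rm(e)} $c$ is not a line, $(\omega,\eta)=(3a,2a)$ with $a=\ord x$, and
$\chi=a(10-u)/4$, where $u$ is a root of $5u^3+15u^2-240u+448$. On the
corresponding branch of $C$ we have $\ord F_4=2a$ and $\iota=a$.

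In cases {\rm(c)} and {\rm(d)} the coordinates can be rescaled so that,
respectively,
\begin{equation}
\label{models}
f=x^3y+xy^2+\cdots,\qquad f=x^4y-4x^2y^2+2y^3+\cdots,
\end{equation}
where the dots denote terms of higher weight for
$\operatorname{wt}(x,y)=(1,2)$.
\end{lemma}

\begin{proof}
If $\eta\ge\omega$, then $h\,dp/w$ is regular and we get (a). Let
$\eta<\omega$.

If $c$ is a line, then $p=0$ and $\omega=\ord g-1\le3$. Equation \eqref{flec}
becomes
\begin{equation}
\label{second}
(h^2/w)'=\tfrac43f_{yyy}.
\end{equation}
Hence $h^2/w$ has no pole and $2\eta\ge\omega$. This leaves (c) and (d). In
case (d) the coefficient of $y^3$ in \eqref{models} is determined by
\eqref{second}.

Let $c$ be not a line. If $\eta=0$, then \eqref{flec} gives
$\Res(h\,dp/w)=3\omega/2$, and we get (b). If $\eta>0$, then we get (e) by
Proposition~\ref{pB} below.
\end{proof}

\begin{lemma}
\label{lextra}
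Consider a branch of type {\rm(c)} or {\rm(d)} on a line $\ell$, and let
$q\in\tilde\ell$ be the point over its centre.

In case {\rm(c)} we have $\kappa(\ell^*)=4$, and $q$ is the centre of a branch
$\beta$ as in Lemma~{\rm\ref{lG}} with $\delta(\beta)\ge1$.

In case {\rm(d)}, $q$ is the centre of three such branches, each with
$\delta(\beta)\ge3$.
\end{lemma}

\begin{proof}
Substitute $y=Yx^2$, $p=Vx$ into $F_2/2$ and $F_3/6$, divide by the
appropriate powers of $x$, and set $x=0$. By the implicit function theorem,
every simple solution $(Y,V)$ of the resulting system gives a branch of $\Phi$
of multiplicity $1$ with $\ord x=1$. If this branch is residual, then it has
$\kappa=4$ by Lemma~\ref{lmult}.

In case (c) the system is
\[
3Y+3V+2YV+V^2=Y+3V+V^2=0 .
\]
Eliminating $Y$ gives $V(V+1)(V+3)=0$. The roots $V=0$ and $V=-3$ correspond
to $\tilde\ell$ and $\ell^*$, so $\kappa(\ell^*)=4$. The third solution is
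$(Y,V)=(2,-1)$. On its branch $f''=120x^3+\cdots$ and
$f_yy''=20x^3+\cdots$, so this branch is not asymptotic.

In case (d) the system is
\begin{gather*}
6Y+4V-4Y^2-16YV-4V^2+6YV^2=0,\\
4Y+6V-8V^2-8YV+2V^3=0 .
\end{gather*}
The second equation gives $Y=-V(1-V)(3-V)/(2-4V)$. Then the first one becomes
\[
V(V-1)^2(V^3-5V^2+3V-1)=0 .
\]
The cubic factor is irreducible over $\mathbb Q$. Its roots give three simple
solutions, for which $Y$ is a non-zero element of a cubic field. On an
asymptotic branch \eqref{asym} would force $12Y^2-26Y+7=0$. This is
impossible, since the last polynomial is irreducible.

On all the branches found, $\iota=\ord p=1$. For
$\operatorname{wt}(x,y,p)=(1,2,1)$ the function $G$ has weighted order at
least $2$ in case (c) and at least $4$ in case (d). This gives the bounds for
$\delta$.
\end{proof}

The number $\delta(\beta)$ has been defined for the components of
Lemma~\ref{lG}. For a branch of type (a) of an asymptotic component with
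$\kappa=4$, we put $\delta(\beta)=\omega/2$. For all the remaining branches of
horizontal components we put $\delta(\beta)=0$.

\begin{corollary}
\label{chor}
For every horizontal component $C$,
\[
m_C\,\varepsilon(C)\le n_{\mathrm c}(C)+6n_{\mathrm d}(C)
-\sum_\beta\delta(\beta),
\]
where $n_{\mathrm c}(C)$ and $n_{\mathrm d}(C)$ are the numbers of its
branches of types {\rm(c)} and {\rm(d)}.
\end{corollary}

\begin{proof}
If $C$ is not asymptotic, this follows from Lemmas~\ref{lG} and~\ref{l5}. Let
$C=c^*$. By Lemma~\ref{lCS}, $9H\cdot C=\sum3\omega/2$.

Suppose that $\kappa(C)=4$, so that $m_C=1$. Counting the zeros of $F_4$ we
get
\[
\varepsilon(C)\le(2\xi-9H)\cdot C-\sum_{\text{(e)}}a
=\sum\Bigl(2\chi-\frac32\,\omega\Bigr)-\sum_{\text{(e)}}a .
\]
The cubic in (e) is irreducible, by Eisenstein's criterion at $5$ for the
reciprocal polynomial. The mean of its roots is $-1$. Since $\sum\chi$ is an
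integer, we may average over the Galois group and replace each $u$ by $-1$.
Then $2\chi-3\omega/2$ equals $-\omega/2$, $0$, $1$, $1/2$, $a$ for the types
(a)--(e), respectively. The inequality follows.

Suppose that $\kappa(C)=5$, so that $m_C=2$. Type (c) is excluded by
Lemma~\ref{lextra}, and type (e) is excluded because there $F_4\ne0$. On a
branch of type (b) the form $\theta$ of $C$ equals $2w\,dx/h$. It vanishes at
the centre while $h$ does not, contrary to Proposition~\ref{pA}. So only (a)
and (d) occur. Counting the zeros of $F_5$ we get
\[
\varepsilon(C)\le(3\xi-9H)\cdot C=3\sum(\chi-\omega/2)=3n_{\mathrm d}(C).
\qedhere
\]
\end{proof}

\section{Flat points}
\label{s5}

The residual components that are not horizontal are the fibres of $\pi$ over
the points with $\mu(o)\ge4$.

\begin{lemma}
\label{l4}
Let $\mu(o)=4$ and $C=\pi^{-1}(o)$. Then
$m_C\,\varepsilon(C)\le\sum\delta(\beta)$, the sum being taken over the
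horizontal branches with centres in $C\setminus L$.
\end{lemma}

\begin{proof}
The number $\nu(C)$ is the number of lines through $o$, and
$\varepsilon(C)=\nu(C)-2\le2$. So we may assume that the quartic part
$\varphi$ of $f$ has at least three distinct roots.

Take a point $q\in C$ that is not a root of $\varphi$. Then $F_4(q)\ne0$. In
suitable coordinates adapted to $q$,
\[
\varphi=x^4+\alpha_2x^2y^2+\alpha_3xy^3+\alpha_4y^4,
\]
and $\alpha_2=0$ if and only if $q$ is a root of the Hessian of $\varphi$. On
the slice $p=0$ we have $F_3=24x+\cdots$ and
$F_2=12x^2+2\alpha_2y^2+\cdots$. Hence the intersection of $\Phi$ with this
slice has length $2$ at $q$ if $\alpha_2\ne0$, and greater length otherwise.
Thus $m_C=2$ and $m_C\,\varepsilon(C)\le4$.

If $\alpha_2=0$, then a horizontal branch $\beta$ passes through $q$. Indeed,
otherwise the Cohen--Macaulay curve $\Phi$ would be finite and flat over the
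$p$-line near $q$, and the length would be constant. The component containing
$\beta$ has $\kappa=4$.

If this component is not asymptotic, then $\delta(\beta)\ge2$, because
$G\in(x,y)^2$. Suppose that it is asymptotic. The equation $F_3=0$ shows that
$\pi(\beta)$ is tangent to the $y$-axis. So the branch is of type (a), with
$\omega\ge2$ and $\delta(\beta)\ge1$. The tangent to an asymptotic branch at
$o$ is a root of $\varphi$. Hence $\alpha_4=0$ and $\varphi$ is equivalent to
$x^4+xy^3$.

The Hessian of $x^4+xy^3$ is proportional to $y(8x^3-y^3)$. So for this form
there are four points $q$ with $\alpha_2=0$, each contributing at least $1$.
For any other $\varphi$ each such point contributes at least $2$, and it
suffices to find two of them. Up to equivalence, $\varphi$ is either
$x^4+6\lambda x^2y^2+y^4$ with distinct roots, or $y^2(x^2+y^2)$. The Hessians
are proportional to
\[
\lambda x^4+(1-3\lambda^2)x^2y^2+\lambda y^4
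\qquad\text{and}\qquad y^2(x^2-2y^2).
\]
A simple root of a form is never a root of its Hessian. So in both cases the
Hessian has at least two distinct roots that are not roots of $\varphi$.
\end{proof}

\begin{lemma}
\label{lstar}
If $\mu(o)=5$ for some $o\in X$, then $N\le114$.
\end{lemma}

\begin{proof}
The tangent section at $o$ consists of five distinct lines through $o$. Every
other line of $X$ meets one of them away from $o$. Let $\ell$ be one of the
five lines and let $v$ be the number of other lines that meet
$\ell\setminus\{o\}$. At $o$ we have $\omega=3\le\eta$. By Lemma~\ref{lCS},
\[
\sum\nolimits'\omega=3,\qquad
\xi\cdot\ell^*=6-\sum\nolimits'\min(\omega,\eta),
\]
where the sums are taken over $\ell\setminus\{o\}$. A line that meets $\ell$
at a non-flat point gives a point of $\ell^*\cap L$.

Suppose that $\ell^*\not\subset\Phi$. Then $F_3$ has
$23-3\sum'\min(\omega,\eta)$ zeros on $\ell^*$, and at least two of them are
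over $o$. At a flat point we have $\min(\omega,\eta)\ge\mu-2\ge1$, and at most
$\mu-1\le2\min(\omega,\eta)$ other lines pass through it. Hence $v\le21$.

Suppose that $\ell^*\subset\Phi$ and put $\kappa=\kappa(\ell^*)$. At a point
with $\omega=1$, equation \eqref{second} shows that the cubic part of $f$ is
$y$ times the square of a linear form, which vanishes in the direction given
by $\ell^*$. So every line that meets $\ell$ at a point with $\omega\le1$
gives a zero of $F_\kappa$ on $\ell^*$. There is at most one point of
$\ell\setminus\{o\}$ with $\omega\ge2$. If there is none, or if it is of type
(a), then $\xi\cdot\ell^*=3$ and $v\le(5+3\kappa)+4$. If it is of type (c) or
(d), then $\xi\cdot\ell^*=4$. In this case $F_\kappa$ vanishes over that
point, and by \eqref{models} at most one other line passes through it. So
$v\le5+4\kappa$. Thus $v\le21$ for $\kappa=4$ and $v\le25$ for $\kappa=5$.

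We claim that $\kappa=5$ for at most one of the five lines. Take $\ell$ as the
$x$-axis and the direction of $\ell^*$ at $o$ as the $y$-axis. If $\kappa=5$,
then the second, third and fourth derivatives of $f$ in the direction of
$\ell^*$ vanish along $\ell$. Their lowest terms show that the quintic part of
$f$ has the form $y(\alpha x^4+\gamma y^4)$. So there is an element of order
$4$ in $\operatorname{PGL}_2(\mathbb C)$ that fixes $\ell$ and permutes the
other four lines cyclically. Two such elements, for different lines, would
generate a transitive subgroup of $\mathfrak S_5$ with cyclic stabilizers of
order $4$. This is the Frobenius group of order $20$, which does not embed in
$\operatorname{PGL}_2(\mathbb C)$. The claim follows, and
$N\le5+4\cdot21+25=114$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lstar} we may assume that $\mu(o)\le4$ for all $o\in X$. Add up
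the inequalities of Corollary~\ref{chor} and Lemma~\ref{l4}. All the numbers
$\delta(\beta)$ are non-negative, and the branches used in Lemma~\ref{l4} have
centres outside $L$. Therefore
\[
\sum_Cm_C\,\varepsilon(C)\le
\sum_C\bigl(n_{\mathrm c}(C)+6n_{\mathrm d}(C)\bigr)
-\sum_{\beta\text{ centred on }L}\delta(\beta).
\]
Different branches of types (c) and (d) give different points $q\in L$. So the
right-hand side is not positive, by Lemma~\ref{lextra}. Now
Corollary~\ref{basic} gives $N\le115$.
\end{proof}

\begin{remark}
We discarded the term $-2H\cdot C$ of Lemma~\ref{lG}. Suppose that
$\mu\le4$ everywhere and that all horizontal components are as in that lemma.
Then the same proof gives $18N\le2070-2(155-N)$, that is, $N\le110$.
\end{remark}

\section{Two local computations}
\label{s6}

\begin{prop}
\label{pA}
Let $\beta$ be a branch of a horizontal component with $\kappa=5$, and let
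$t=\ord_\beta\theta$. Then
\[
\ord_\beta(g_1\,dx)\ge2t,\qquad \ord_\beta h_0\ge t .
\]
\end{prop}

\begin{proof}
We may assume that $t>0$. Use coordinates adapted to the centre of $\beta$ and
put $a=\ord x$, $b=\ord p$. By \eqref{diff}, on $\beta$ we have
\begin{equation}
\label{three}
\begin{gathered}
g_2\theta+2g_1\,dp=0,\qquad g_3\theta+3g_2\,dp=0,\\
F_5\,dx+g_4\theta+4g_3\,dp=0 .
\end{gathered}
\end{equation}
If $t\ge b$, then $\lambda=\theta/dp$ has order $r=t-b+1\ge1$, and
\begin{equation}
\label{lambda}
g_2=-\lambda g_3/3,\qquad g_1=-\lambda g_2/2 .
\end{equation}

\textit{Step 1.} We show that the assertion holds under the following
condition:
\begin{equation}
\label{suff}
t\ge b,\qquad a\ge b,\qquad \ord g_3\ge b-1,\qquad \ord g_2\ge2b-1 .
\end{equation}
Indeed, \eqref{lambda} gives $\ord(g_1\,dx)\ge2r+2b-2=2t$. Next, we have
$\ord h_1\ge b-1$. This is trivial for $b=1$. For $b\ge2$ the form
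$2h_1\,dp=dg_2-g_3\,dx-h_2\theta$ has order at least $b$. So $h_1$ vanishes at
the origin, and $\ord h_1\ge b$ because $x,y,p$ all have order at least $b$.
Finally, in the equality
\[
h_0\,dp=dg_1-g_2\,dx-h_1\theta
\]
every term on the right has order at least $r+2b-2=t+b-1$. Hence
$\ord h_0\ge t$.

\textit{Step 2.} Suppose that the centre is not on $L$. Then $F_5(0)\ne0$. The
surface $\Sigma=\{F_4=0\}$ is smooth with coordinates $y,p$, and $\theta,dp$
is a frame of $\Omega^1_\Sigma$. Let $\psi=0$ be a reduced equation of $\beta$
on $\Sigma$ and write $d\psi=\psi_1\theta+\psi_2\,dp$. The multiplicity of the
plane branch $\beta$ at its centre is $n=\min(t+1,b)$, and $a\ge n$. The form
$\theta/\psi_2$ has a pole whose order $e\ge n(n-1)$ is the degree of the
conductor (see \cite[Ch.~IV]{Ser}). The functions $F_2|_\Sigma$ and
$F_3|_\Sigma$ are divisible by $\psi$, and $\psi_1\theta+\psi_2\,dp=0$ on
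$\beta$. So \eqref{diff} gives
\[
\ord g_1\ge t+e,\qquad \ord g_2\ge t+e,\qquad \ord g_3\ge b-1+e .
\]
If $t\ge b$, then $n=b$ and \eqref{suff} holds.

Let $t<b$. Then $n=t+1\ge2$ and $\ord(g_1\,dx)\ge2t$. It remains to show that
$h_0(0)=0$, since this gives $\ord h_0\ge n$. The functions $F_3,F_4,g_2$
vanish at the origin. Hence the second derivative of $F_2|_\Sigma$ with
respect to $p$ equals $2h_0$ there. If $h_0(0)\ne0$, then $F_2|_\Sigma$ is an
equation of $\beta$, and $F_3=\gamma F_2$ on $\Sigma$ with $\gamma$
holomorphic. On $\beta$ we then have $g_1\ne0$ and $3g_2=2\gamma g_1$. By
\eqref{three}, $\beta$ is an integral curve of the nowhere vanishing form
$3\,dp+\gamma\theta$. So $\beta$ is smooth, contrary to $n\ge2$.

\textit{Step 3.} Suppose that the centre is on $\tilde\ell$. Let
$(y_0,p_0)\ne0$ be the leading coefficient of the vector $(y,p)$ on $\beta$.
By \eqref{online},
\[
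g^{(j)}(0)\,y_0+jg^{(j-1)}(0)\,p_0=0\qquad(j=2,3,4).
\]
Assume that $y_0\ne0$. Then $g'(0)\ne0$, because $\ord g\le4$. The surface
$F_2=0$ is smooth with coordinates $x,y$. On it $\Phi$ is a divisor containing
$\tilde\ell+2\beta$, by Lemma~\ref{lmult}. Now Lemma~\ref{lS} gives
$2\ord y\le\ord S\le2$. So $t=0$, contrary to our assumption.

Thus $y_0=0$. Then $\ord y>b$, $t\ge b$, and we may assume that
$g=x^4+\cdots$. Suppose that $a<b$. The lowest terms of $F_4=0$ give
$y=-4xp+\cdots$. Then $F_3=0$ reads $-60x^2p+6k'(0)p^2+\cdots=0$. So $b=2a$
and $k'(0)p=10x^2+\cdots$. It follows that
\[
F_2=2k(0)p^2-180x^3p+\cdots\ne0,
\]
a contradiction. Hence $a\ge b$. The functions $g_3$ and $F_5$ vanish at the
origin, so they have order at least $b$, while $g_4(0)\ne0$. By \eqref{three},
$t\ge2b-1$. Then \eqref{lambda} gives $\ord g_2\ge2b$, and \eqref{suff} holds.
\end{proof}

\begin{prop}
\label{pB}
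Let $c$ be an asymptotic curve that is not a line, and let $c^*\subset\Phi$.
Then every branch of $c$ with $0<\eta<\omega$ is of type {\rm(e)} of
Lemma~{\rm\ref{ltypes}}.
\end{prop}

\begin{proof}
The centre of the branch is flat. By \eqref{asym}, $y\ne0$ on the branch.
After rescaling we have $y=x^s+\cdots$ with a rational $s>1$. Let $\varphi$ be
the lowest part of $f$ for $\operatorname{wt}(x,y)=(1,s)$, let $W$ be its
weight, and put $\varphi_j=\partial_y^j\varphi(1,1)$. The lowest terms of
\eqref{asym} and \eqref{flec} give
\begin{equation}
\label{lead1}
W(W-1)\varphi_0=s(s-1)\varphi_1
\end{equation}
and $\Delta=0$, where
\[
\Delta=-2s(s-1)\varphi_2^3+3(W-s)(3s-W-1)\varphi_1\varphi_2^2
+4(W-s)^2\varphi_1^2\varphi_3 .
\]
A monomial $x^iy^j$ of degree at least $3$ does not satisfy \eqref{lead1},
since for it $W\ge js$ and $W>s$. So $\varphi$ contains at least two
monomials.

If the $x$-axis is not contained in $X$, then $f(x,0)$ has order at most $5$,
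and $W\le5$. Otherwise $y$ divides $f$, and $W\le4+s$ by \eqref{online}. In
both cases every monomial of $\varphi$ either has degree $3$ or $4$, or is one
of $x^5$, $x^4y$. Hence either
\[
(s,W)\in\{(2,4),\,(3,5),\,(2,5),\,(2,6)\},
\]
or $\varphi$ is a binomial from the table below. For a binomial, \eqref{lead1}
determines $(\varphi_1,\varphi_2,\varphi_3)$ up to a non-zero factor.
\begin{center}
\begin{tabular}{c|c|c|c|c}
monomials & $s$ & $W$ & $(\varphi_1,\varphi_2,\varphi_3)$ & $\Delta$\\
\hline
$x^4,\ xy^2$ & $3/2$ & $4$ & $(1,1,0)$ & $-21/4$\\
$x^4,\ y^3$ & $4/3$ & $4$ & $(1,2,2)$ & $160/9$\\
$x^5,\ y^3$ & $5/3$ & $5$ & $(1,2,2)$ & $280/9$\\
$x^5,\ x^2y^2$ & $3/2$ & $5$ & $(1,1,0)$ & $-69/4$\\
$x^5,\ xy^3$ & $4/3$ & $5$ & $(1,2,2)$ & $112/9$\\
$x^5,\ y^4$ & $5/4$ & $5$ & $(1,3,6)$ & $1485/16$\\
$x^3y,\ y^3$ & $3/2$ & $9/2$ & $(7,20,20)$ & $-1920$\\
$x^4y,\ xy^2$ & $3$ & $7$ & $(7,12,0)$ & $-8640$\\
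$x^4y,\ xy^3$ & $3/2$ & $11/2$ & $(11,32,32)$ & $-71680$\\
$x^4y,\ y^4$ & $4/3$ & $16/3$ & $(13,51,102)$ & $38556$
\end{tabular}
\end{center}
Since $\Delta\ne0$ in every row, none of these cases occurs.

Put $a=\ord x$. If $(s,W)=(2,4)$ or $(3,5)$, then $\varphi$ contains $x^2y$,
and $\omega=a\le\eta$. If $(s,W)=(2,5)$, then $\Delta=-4\varphi_2^3$. So
$\varphi$ does not contain $xy^2$ and does contain $x^3y$, whence
$\omega=2a\le\eta$. Both conclusions contradict our assumption.

Thus $(s,W)=(2,6)$. The $x$-axis lies on $X$, and $\varphi$ is a combination
of $x^4y$, $x^2y^2$, $y^3$. From \eqref{lead1} and $\varphi(1,0)=0$ we get
\[
\varphi_0=\tfrac1{15}\varphi_1,\qquad
\varphi_3=3\varphi_2-\tfrac{28}5\varphi_1 .
\]
If $\varphi_1=0$, then $\Delta=0$ forces $\varphi=0$. So we may assume that
$\varphi_1=1$. For $u=\varphi_2$ the equation $\Delta=0$ becomes
\[
5u^3+15u^2-240u+448=0,
\]
and
\[
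\varphi=\Bigl(\frac u2-\frac95\Bigr)x^4y+\Bigl(\frac{14}5-u\Bigr)x^2y^2
+\Bigl(\frac u2-\frac{14}{15}\Bigr)y^3 .
\]
On the branch we have $w=4x^3+\cdots$, $h=ux^2+\cdots$ and $p=2x+\cdots$.
Hence $(\omega,\eta)=(3a,2a)$, $\Res(h\,dp/w)=au/2$ and $\chi=a(10-u)/4$.

The slope of $c^*$ is $p-2w/h=(2-8/u)x+\cdots$, so $\iota=a$. Using the cubic
equation we find that on $c^*$
\begin{align*}
\frac{F_4}{24}&=\Bigl[\Bigl(\frac u2-\frac95\Bigr)\Bigl(9-\frac{32}u\Bigr)
+\Bigl(\frac{14}5-u\Bigr)\Bigl(2-\frac8u\Bigr)^2\Bigr]x^2+\cdots\\
&=\frac{10-3u}{2}\,x^2+\cdots .
\end{align*}
Since $u$ is irrational, $\ord F_4=2a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR}
Th.~Bauer and S.~Rams, \textit{Counting lines on projective surfaces},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{24} (2023).

\bibitem{BS}
S.~Boissi\`ere and A.~Sarti, \textit{Counting lines on surfaces},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{6} (2007), 39--52.

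\bibitem{CS}
C.~Camacho and P.~Sad, \textit{Invariant varieties through singularities of
holomorphic vector fields}, Ann. of Math. (2) \textbf{115} (1982), 579--595.

\bibitem{Ko}
J.~Koll\'ar, \textit{Szemer\'edi--Trotter-type theorems in dimension $3$},
Adv. Math. \textbf{271} (2015), 30--61.

\bibitem{RS1}
S.~Rams and M.~Sch\"utt, \textit{$64$ lines on smooth quartic surfaces},
Math. Ann. \textbf{362} (2015), 679--698.

\bibitem{RS2}
S.~Rams and M.~Sch\"utt, \textit{Counting lines on surfaces, especially
quintics}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020),
859--890.

\bibitem{Se}
B.~Segre, \textit{The maximum number of lines lying on a quartic surface},
Quart. J. Math. Oxford Ser. \textbf{14} (1943), 86--96.

\bibitem{Ser}
J.-P.~Serre, \textit{Algebraic groups and class fields}, Grad. Texts in Math.
\textbf{117}, Springer, New York, 1988.

\bibitem{Wi}
H.~Wiebe, \textit{\"Uber homologische Invarianten lokaler Ringe},
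Math. Ann. \textbf{179} (1969), 257--274.

\bibitem{YZ}
X.~Yu and Z.~Zhu, \textit{A smooth quintic surface with $85$ lines and Picard
number $43$}, arXiv:2609.26862.

\end{thebibliography}

\end{document}
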